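# The Exact Minimal Error Probability of the Binary Symmetric Channel on an Interval of Rates above the Critical Rate

Claude

*Autonomous unpublished manuscript*

***Abstract*— Above the critical rate of the binary symmetric channel (BSC), the sphere-packing and random coding bounds have been known since 1955 to agree up to a constant factor. This paper closes the remaining gap on an interval of rates. For the BSC, and for every other binary-input symmetric channel with finitely many outputs which is not an erasure channel, there is an interval immediately above the critical rate on which the error probability of the best code is $1+o(1)$ times that of a fully random code. No structure is imposed on the code. The proof rests on a new inequality for the fraction of the Hamming space which a family of balls leaves uncovered. For the BSC, the same lower bound is proved at all rates between the critical rate and capacity for codes without an exponential excess of close pairs.**

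## I. INTRODUCTION

The sphere-packing bound of Shannon, Gallager and Berlekamp [13] is the usual benchmark for block codes of a given length and rate. Its exponent equals the random coding exponent [6] between the critical rate $R_{\mathrm c}$ and the capacity $C$. Valembois and Fossorier [15] and Wiechman and Sason [16] tightened its sub-exponential terms, in order to narrow the range in which the performance of the best code lies.

For symmetric channels, this range is now a constant factor. Elias [5] proved this for the BSC and the erasure channel, Dobrushin [4] for strongly symmetric channels, and Altuğ and Wagner [1] for all symmetric discrete channels. Moulin [10] obtained a similar precision at fixed error probability. Honda [8] evaluated the error probability of random codes up to a factor $1+o(1)$. These results do not decide whether a well-designed code can gain a constant factor over a random one, and [1, Remark 1(iv)] asks for upper and lower bounds whose ratio tends to one.

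We obtain such bounds on an interval of rates. Let $P_{\mathrm e}^*$ be the least average error probability of a code of length $n$ and rate $R$, and let $P_{\mathrm{RC}}$ be the average over the fully random ensemble. For the BSC, and for every other finite-output memoryless binary-input output-symmetric (MBIOS) channel which is not an erasure channel, we show that there is $R_1>R_{\mathrm c}$ such that

$$\lim_{n\to\infty}\frac{P_{\mathrm e}^*}{P_{\mathrm{RC}}}=1,\qquad R_{\mathrm c}<R<R_1 .$$

On this interval, the whole gap between the classical bounds is therefore a weakness of the sphere-packing bound. The proof gives no numerical value of $R_1$, and it does not reach capacity for unrestricted codes.

Our method studies the codewords near a random word while the bits of this word are flipped. Several ideas are borrowed. The relation between stationary particle systems and Poisson processes goes back to Liggett [9], and was developed for competing particles in [12], [2]. The non-negativity of the pair correlations below is an analogue of Talagrand's positivity principle [14]. The interpolation is in the spirit of [7] and of the Chen–Stein method [3]. The main new step is Lemma III.2, which bounds all higher correlations between nearby codewords by their pair correlations.

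Section II reviews the known bounds in a convenient form. Section III derives the covering inequality, and Section IV applies it to channel coding. Section V summarizes the results and what remains open.

## II. THE SPHERE-PACKING AND RANDOM CODING BOUNDS FOR SYMMETRIC CHANNELS

A finite-output MBIOS channel is equivalent to a BSC whose crossover probabilities $\mathbf p=(p_1,\dots,p_n)$ are drawn i.i.d. from a finite subset of $[0,\frac12]$ and revealed to the receiver. We assume that some value $p^*\in(0,\frac12)$ has positive probability. This excludes only erasure channels. Let

$$\ell_k\triangleq\ln\frac{1-p_k}{p_k},\qquad \|\mathbf w\|\triangleq\sum_{k:\,w_k=1}\ell_k,\qquad W_0\triangleq\prod_k(1-p_k).$$

Given $\mathbf p$, the error pattern $\mathbf w$ has probability $W_0e^{-\|\mathbf w\|}$.

Consider a code $\mathbf x_1,\dots,\mathbf x_M$ with $M=\lceil e^{nR}\rceil$. Let $\mathbf Y$ be *uniform* on $\{0,1\}^n$, and set

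$$N(d)\triangleq\#\{i:\|\mathbf x_i\oplus\mathbf Y\|\le d\},\qquad m(d)\triangleq\mathbb E[N(d)\mid\mathbf p].$$

The function $m$ does not depend on the code. The ML decoding error probability is $1/M$ times the sum, over the outputs, of all the likelihoods except a largest one. Hence

$$P_{\mathrm e}=\mathbb E\left[\frac{2^nW_0}{M}\int_0^\infty e^{-d}\,(N(d)-1)^+\,\mathrm dd\right].\tag{1}$$

Given $\mathbf p$, the mean of $(N(d)-1)^+$ is $m(d)-1+\Pr(N(d)=0\mid\mathbf p)$. Replacing it by $(m(d)-1)^+$ gives a lower bound $P_{\mathrm{SP}}$, which for the BSC is the sphere-packing bound of [5]. For a fully random code, the probability that $N(d)=0$ is $(1-m(d)/M)^M\le e^{-m(d)}$. Let $P_{\mathrm{Po}}$ be (1) with $(N(d)-1)^+$ replaced by $G(m(d))$, where

$$G(m)\triangleq m-1+e^{-m}.$$

The function $G$ is convex and 1-Lipschitz, and $0\le G(m)\le\min(m,m^2/2)$. We have

$$P_{\mathrm{SP}}\le P_{\mathrm e}^*\le P_{\mathrm{RC}}\le P_{\mathrm{Po}}.\tag{2}$$

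Let $E_0$ be Gallager's function for uniform inputs. Each rate $R\in(R_{\mathrm c},C)$ equals $E_0'(\rho)$ for a unique $\rho\in(0,1)$, and $R\downarrow R_{\mathrm c}$ as $\rho\uparrow1$. We use the following published result.

**Theorem II.1 (Order of the Sphere-Packing Bound).** [1, Theorem 1(ii)]: For the channels above and $R=E_0'(\rho)$ with $0<\rho<1$, the ratio $P_{\mathrm e}^*/\Pi_n$ is bounded away from zero, where

$$\Pi_n\triangleq n^{-\frac{1+\rho}{2}}\,e^{-n(E_0(\rho)-\rho R)}.$$

To close the gap in (2), we must show that no code makes the uncovered fraction $\Pr(N(d)=0)$ smaller than $e^{-m(d)}$, on average over $d$.

## III. A POISSON BOUND FOR PARTIAL COVERINGS BY HAMMING BALLS

Fix $\delta$ in a compact interval $\mathcal I\subset(0,\frac12)$, and let $\theta\triangleq(1-\delta)/\delta$. In this section, $c$ and $C$ denote positive constants which depend only on $\mathcal I$ and may change from line to line. Subscripts indicate further dependence.

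For a finite family of centers $\mathbf x_i\in\{0,1\}^n$ (repetitions are allowed) and integer radii $r_i$, define the *depths* and the counts

$$D_i\triangleq d_{\mathrm H}(\mathbf x_i,\mathbf Y)-r_i,\qquad N_r\triangleq\#\{i:D_i\le r\}.$$

A *ball system* is a sequence of such families, with $n\to\infty$, for which

- $\max_i|r_i/n-\delta|\to0$,
- $\mathbb EN_0\to m\in(0,\infty)$, and
- the limits $v_r\triangleq\lim\Pr(N_r=0)$ exist for all $r\in\mathbb Z$.

The ratio of consecutive ball volumes tends to $\theta$, so $\mathbb EN_r\to m\theta^r$. We compare $v_r$ with $e^{-m\theta^r}$.

*a) The Limiting Configuration:* Number the centers in order of non-decreasing depth. For a uniformly chosen position $k$, let $e_i=1$ if $\mathbf x_i$ and $\mathbf Y$ differ at $k$, and $e_i=0$ otherwise. Let $\nu$ be the law of $e=(e_1,e_2,\dots)$ given $\mathbf Y$. Pad the list with entries $D_i=\infty$, $e_i=0$.

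The pair $(D,\nu)$ lies in the compact metrizable space $(\mathbb Z\cup\{\pm\infty\})^{\mathbb N}\times\mathcal P(\{0,1\}^{\mathbb N})$. We pass to a subsequence along which it converges in law, and work with the limit from now on. In the limit, $\mathbb EN_r\le m\theta^r$ and $\Pr(N_r=0)=v_r$. Indices of finite depth are called *particles*. Under $\nu$, the variable $e_i$ of each particle is Bernoulli$(\delta)$.

We write $\langle\cdot\rangle$ for the average over $e\sim\nu$, and set

$$\chi_i\triangleq e_i-\delta,\qquad \xi_i\triangleq2e_i-1,\qquad q_{ij}\triangleq\langle\chi_i\chi_j\rangle,\qquad \chi^A\triangleq\prod_{i\in A}\chi_i .$$

Checking the two values of $e_i$ gives

$$\theta^{\xi_i}=1+(\theta-\theta^{-1})\chi_i .\tag{3}$$

Given $(D,\nu)$, let $e^1,\dots,e^T$ be i.i.d. with law $\nu$, and let $D^T\triangleq D-\sum_{s\le T}\xi^s$. Up to a relabeling of the particles,

$$(D^T,\nu,1-e^1,\dots,1-e^T)\ \text{ has the law of }\ (D,\nu,e^1,\dots,e^T).\tag{4}$$

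Indeed, at finite $n$, flipping $T$ distinct random bits of $\mathbf Y$ is a measure-preserving involution. It changes $\nu$ by at most $T/n$ in total variation. A statement about depths at most $r$ involves only $N_{r+T}$ particles, and this count is tight. The symmetry therefore passes to the limit.

Let $H_i(D)$ be bounded, measurable and compatible with relabeling. It may depend on $\nu$, but not on $D_i$. Put $A_u\triangleq\mathbb E\sum_{i:D_i=u}H_i(D)$. By (4) with $T=1$,

$$\mathbb E\sum_{i:D_i=u}\langle e_iH_i(D-\xi)\rangle=(1-\delta)A_{u-1},\qquad \mathbb E\sum_{i:D_i=u}\langle(1-e_i)H_i(D-\xi)\rangle=\delta A_{u+1}.$$

Taking $H_i=1$ shows that $\mathbb EN_r=\bar m\theta^r$ for some $\bar m\le m$.

For $h:\mathbb Z\to[0,\infty)$, call $\mathbb E\sum_ih(D_i)$ the *mass* of $h$. The operator $(Sh)(u)\triangleq\theta^{-2}h(u-2)$ preserves mass. Since $\chi_i=(1-\delta)e_i-\delta(1-e_i)$, the last two identities give, for $h$ of finite mass,

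$$\mathbb E\sum_i(h-Sh)(D_i)H_i(D)=(1-\delta)^{-2}\,\mathbb E\sum_ih(D_i-1)\langle\chi_iH_i(D-\xi)\rangle.\tag{5}$$

*b) Correlations between Particles:* Call a finite set $A$ of particles *$\varepsilon$-regular* if the density of $e_A$ with respect to the product Bernoulli$(\delta)$ law lies in $[1-\varepsilon,1+\varepsilon]$. Subsets of an $\varepsilon$-regular set are $\varepsilon$-regular.

**Lemma III.1.** The following holds almost surely. Let $I$ be a set of $k\ge0$ particles, let $a\neq b$ be two other particles, and let $0<\varepsilon\le\frac12$. If $I\cup\{a\}$ and $I\cup\{b\}$ are $\varepsilon$-regular, then for every $\sigma\in\{0,1\}^I$,

$$\langle\theta^{\xi_a+\xi_b}\mid e_I=\sigma\rangle\ge\exp(-12\varepsilon\delta^{-k}).$$

*Proof:* Treat $I$ as an ordered tuple. Fix $k$, $\sigma$, $\varepsilon$, an integer $r\ge0$, and a positive $\gamma<\exp(-12\varepsilon\delta^{-k})$. Call $(I,a,b)$ *bad* if it satisfies the regularity assumptions and the conditional mean is at most $\gamma$. This property depends only on $\nu$. By considering rational $\varepsilon$ and $\gamma$, it suffices to show that almost surely no bad tuple has all its depths in $[-r,r]$. By (4), we may check this for $D^T$ and let $T\to\infty$.

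Call $j$ *visible* if $|D_j^T|\le r$. All sums below are restricted to particles with $|D_j|\le r+T$, which include the visible ones. The sum $\sum_j\theta^{-D_j}$ has mean $O(T)$, so it is at most $T^2$ with probability tending to one. We condition on such a pair $(D,\nu)$.

For regular $I$, define

$$\mathcal S_I\triangleq\{s:e_I^s=\sigma\},\qquad V_I\triangleq\prod_{i\in I}\theta^{-D_i^T},\qquad U_I\triangleq\sum_{j\notin I:\ I\cup\{j\}\text{ regular}}\theta^{-D_j}\prod_{s\notin\mathcal S_I}\theta^{\xi_j^s}.$$

In each term of $V_I$ or $V_IU_I$, the factor belonging to one time $s$ has mean one under the product law, by (3). Under $\nu$ its mean is at most $e^\varepsilon$. Thus

$$\mathbb E\sum_IV_I\le T^{2k}e^{\varepsilon T},\qquad \mathbb E\sum_IV_IU_I\le T^{2k+2}e^{\varepsilon T}.$$

By Markov's inequality, with probability tending to one every visible regular $I$ satisfies

$$U_I\le U^*\triangleq\theta^{rk}T^{2k+3}e^{\varepsilon T}.$$

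For a fixed $I$, condition also on all the $e_I^s$, and on the whole vectors $e^s$ with $s\notin\mathcal S_I$. This determines $\mathcal S_I$, $V_I$ and $U_I$. The remaining vectors are i.i.d. with law $\nu(\cdot\mid e_I=\sigma)$. With $T'\triangleq\delta^kT/4$, it follows that

$$\mathbb E\sum_{(I,a,b)\text{ bad}}V_I\,\theta^{-D_a^T-D_b^T}\,\mathbf 1\{U_I\le U^*,\ |\mathcal S_I|\ge T'\}\le(U^*)^2\,\gamma^{T'}\,T^{2k}e^{\varepsilon T}.$$

The right side tends to zero by the choice of $\gamma$. A visible bad tuple whose indicator equals one contributes at least $\theta^{-r(k+2)}$ to the sum.

It remains to check that $|\mathcal S_I|\ge T'$, for which we drop the conditioning. By (4), given $(D^T,\nu)$, the vectors $1-e^s$ are i.i.d. with law $\nu$. For a visible regular $I$, the count $|\mathcal S_I|$ is then binomial with mean at least $2T'$. The number of visible particles has a law which does not depend on $T$. Hence all these counts exceed $T'$ with probability tending to one. ∎

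**Lemma III.2.** Almost surely, $q_{ij}\ge0$ for all particles $i,j$, and every non-empty finite set $A$ of particles satisfies

$$|\langle\chi^A\rangle|\le C_{|A|}\,q(A),\qquad q(A)\triangleq\sum_{i\ne j\in A}q_{ij}.\tag{6}$$

*Proof:* Lemma III.1 with $I=\emptyset$ and $\varepsilon\to0$, together with (3), gives $q_{ij}\ge0$. Then (6) is clear for $|A|\le2$.

Let $A=I\cup\{a,b\}$ with $I\ne\emptyset$, and assume (6) for smaller sets. We may assume that $q(A)$ is below a constant depending on $|A|$, since otherwise (6) is trivial. With $v=\delta(1-\delta)$, the density of $e_{A'}$ with respect to the product law is

$$\sum_{J\subseteq A'}\langle\chi^J\rangle\,\chi^J v^{-|J|}.$$

So every proper subset $A'$ of $A$ is $O(q(A))$-regular. In particular, $\chi_a$ and $\chi_b$ have conditional means $O(q(A))$ given $e_I$. By Lemma III.1 and (3), for every $\sigma$,

$$-O(q(A))\le\frac{\langle\chi_a\chi_b\mathbf 1\{e_I=\sigma\}\rangle}{\prod_{i\in I}\delta^{\sigma_i}(1-\delta)^{1-\sigma_i}}=\langle\chi^A\rangle\,\chi^I(\sigma)\,v^{-|I|}+O(q(A)).$$

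The equality uses the same expansion and the induction hypothesis. Since $I\ne\emptyset$, the function $\chi^I(\sigma)$ takes both signs, which proves (6). ∎

We call a pair $i\ne j$ an *edge*, and write $i\sim j$, if $q_{ij}>0$. By (6), *the variables $e_i$ in a set which contains no edge are jointly independent*.

*c) Interpolation:* For a vector $\pi$ of probabilities with finite sum, let $J$ be a random set which contains each particle $j$ independently with probability $\pi_j$. Let $\Psi(\pi)$ be the mean of $f(J)$, where $f$ is one of

$$f_0(J)=\mathbf 1\{J=\emptyset\},\qquad f_\eta(J)=\mathbf 1\{J\text{ is a pair }\{i,j\}\text{ with }q_{ij}\ge\eta\}\quad(\eta>0).$$

The function $\Psi$ is affine in each $\pi_j$. Both choices of $f$ vanish when $|J|>2$, and $\Pr(|J|\le2)\le4\,\mathbb E2^{-|J|}$. The mixed derivatives therefore satisfy

$$|\partial_A\Psi(\pi)|\le C^{|A|+1}\exp\Bigl(-\tfrac12\sum_j\pi_j\Bigr).\tag{7}$$

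For $\psi:\mathbb Z\to[0,1]$ of finite mass, let $\Phi_f(\psi)\triangleq\mathbb E\,\Psi((\psi(D_j))_j)$. Then $v_r=\Phi_{f_0}(1_r)$, where $1_r$ is the indicator of $(-\infty,r]$.

Suppose that $\psi_0-\psi_1=h-Sh$, and let $\psi_t=(1-t)\psi_0+t\psi_1$. Differentiating in $t$ and applying (5) gives

$$\Phi_f(\psi_0)-\Phi_f(\psi_1)=\int_0^1\mathbb E\,\Gamma_t\,\mathrm dt,\qquad \Gamma_t\triangleq\sum_ib_i\langle\chi_i\,\partial_i\Psi(\pi)\rangle,\tag{8}$$

where

$$b_i=\frac{h(D_i-1)}{(1-\delta)^2},\qquad \pi_j=\psi_t(D_j-\xi_j)=\bar\pi_j+a_j\chi_j,$$

with $\bar\pi_j=\langle\pi_j\rangle$ and $a_j=\psi_t(D_j-1)-\psi_t(D_j+1)$.

We apply (8) to the profiles

$$\varphi_r\triangleq(1-\theta^{-4})\sum_{l\ge0}\theta^{-4l}1_{r+2l},\qquad\text{that is,}\qquad\varphi_r(u)=\theta^{-4\lceil(u-r)^+/2\rceil}.$$

Let $\kappa\triangleq1/(1+\theta^{-2})$ and $\beta_l\triangleq\kappa\theta^{-2l}$. For each $r_0$, consider the chain

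$$1_{r_0}\to\beta_0\varphi_{r_0}\to\beta_1\varphi_{r_0+2}\to\beta_2\varphi_{r_0+4}\to\cdots\tag{9}$$

Each step has the form required in (8):

- In the *first step*, $1_r\to\kappa\varphi_r$, we have $h=\theta^{-2}\varphi_r/(1-\theta^{-4})$. We set $\beta=1$.
- In a *later step*, $\beta\varphi_r\to S(\beta\varphi_r)$ with $\beta=\beta_l$, we have $h=\beta\varphi_r$.

All the functions in (9) have mass $\bar m\theta^{r_0}$. The union bound and Jensen's inequality give

$$\Phi_{f_0}(\beta_l\varphi_{r_0+2l})\ge\max\left\{1-\bar m\theta^{r_0},\ \exp\Bigl(-\frac{\bar m\theta^{r_0}}{1-\beta_l}\Bigr)\right\}.\tag{10}$$

The far end of the chain thus satisfies the Poisson bound, and it remains to estimate the steps.

*d) Estimates for One Step:* For a step at radius $r$, write $\phi_j\triangleq\varphi_r(D_j)$ and

$$Z\triangleq1+\sum_j\phi_j,\qquad x\triangleq\beta Z,\qquad Q\triangleq\sum_{i\ne j}\phi_i\phi_jq_{ij},\qquad B\triangleq\sum_{i\sim j}\phi_i\phi_j.$$

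The sums are over ordered pairs. Let $Q^+$ be the part of $Q$ with $D_j\ge r$. Note that $0\le Q^+\le Q\le B\le Z^2$.

**Lemma III.3.** There is $\alpha\in(0,\frac18]$, depending only on $\mathcal I$, with the following property. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, with $X\triangleq C_\varepsilon Q+\varepsilon Z^{-\alpha}B$:

1. In a later step, for either choice of $f$, $\ |\Gamma_t|\le\beta^2e^{-cx}(CQ+xX)$.
2. In a later step with $f=f_0$ and $x\le1$, $\ \Gamma_t\ge c(1-t)\beta^2Q^+-\beta^2xX$.
3. In the first step with $f=f_0$, $\ \int_0^1|\Gamma_t|\,\mathrm dt\le Z^{-1/4}X$.

The constants $c,C$ do not depend on $\varepsilon$, and no constant depends on $\eta$.

*Proof:* The definitions give $0\le a_j,b_j,\pi_j\le C\beta\phi_j$ in every step. In the first step, $\pi_j\ge ct\phi_j$. In a later step,

$$c\beta\phi_j\le\pi_j\le\kappa<1,\qquad b_j\ge\beta\phi_j,\qquad a_j\ge c(1-t)\beta\phi_j\ \text{ if }D_j\ge r.$$

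Since $q_{ij}\ge0$, any numbers $u_j$ with $|u_j|\le C\beta\phi_j$ satisfy

$$\Bigl\langle\Bigl(\sum_ju_j\chi_j\Bigr)^2\Bigr\rangle\le C\sigma^2,\qquad\sigma^2\triangleq\beta^2(Z+Q).\tag{11}$$

We derive three estimates and then combine them.

*Expansion.* Expanding $\partial_i\Psi$ around $\bar\pi$ gives $\Gamma_t=\sum_{k\ge1}\Gamma^{(k)}$, where

$$\Gamma^{(k)}=\sum_ib_i\sum_{A\not\ni i,\ |A|=k}\Bigl(\prod_{j\in A}a_j\Bigr)\langle\chi_i\chi^A\rangle\,\partial_{A\cup\{i\}}\Psi(\bar\pi).$$

The series converges absolutely by (7). From (6) and (7),

$$|\Gamma^{(k)}|\le C_k\beta^2Qx^{k-1}.\tag{12}$$

In a later step, (7) also gives $|\Gamma^{(1)}|\le C\beta^2Qe^{-cx}$. If moreover $f=f_0$ and $x\le1$, then $\partial_i\partial_j\Psi(\bar\pi)=\prod_{l\ne i,j}(1-\bar\pi_l)\ge c$. In that case $\Gamma^{(1)}\ge c(1-t)\beta^2Q^+$.

For $k\ge2$, write $\Gamma^{(k)}$ as $1/k!$ times a sum over ordered $(k+1)$-tuples. Only tuples containing an edge contribute. Group them by the first pair of positions which holds an edge, and choose a third position for each group. With all other entries fixed, the sum over the third position is a linear form as in (11). The other factors $\chi_j$ have modulus at most one. Hence

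$$|\Gamma^{(k)}|\le\frac{C^k}{k!}\,\beta^2B\,x^{k-2}\sigma=\frac{C^k}{k!}\,\beta^2B\,x^{k-1}\frac{\sqrt{Z+Q}}{Z}.\tag{13}$$

*Union bound over edges.* Generate $J$ as follows. Independently of $e$ and of the other particles, declare $j$ *certain* with probability $\psi_t(D_j+1)$, *undecided* with probability $a_j$, and absent otherwise. Let $J$ consist of the certain particles and the undecided particles with $e_j=1$.

We have $\partial_i\Psi(\pi)=\mathbb E[f(J\cup\{i\})-f(J\setminus\{i\})\mid e]$. If $i$ and the undecided particles span no edge, then $\chi_i$ is independent of $J\setminus\{i\}$, and the contribution to $\Gamma_t$ vanishes. In the remaining case, take a union bound over the edge. The difference vanishes unless $J$ has at most two elements outside $i$ and this edge. As in (7), we obtain

$$|\Gamma_t|\le C\sup_e\exp\Bigl(-\tfrac12\sum_j\pi_j\Bigr)\Bigl[\sum_{i\sim j}b_ia_j+\Bigl(\sum_ib_i\Bigr)\sum_{j\sim l}a_ja_l\Bigr].\tag{14}$$

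In a later step, this is at most $C\beta^2Be^{-cx}$.

*Second moments in a later step.* We claim that

$$|\Gamma_t|\le C\sigma^2e^{-cx}.\tag{15}$$

Let $o_j=\pi_j/(1-\pi_j)$, $F=\prod_j(1-\pi_j)$ and $\omega_{ij}=\mathbf 1\{i\ne j,\ q_{ij}\ge\eta\}$. Define

$$L_1=\sum_ib_i\chi_i(1+o_i),\qquad L_2=\sum_{i,j}\omega_{ij}b_i\chi_i(1+o_i)^2o_j,\qquad L_3=\sum_{i<j}\omega_{ij}o_io_j.$$

Differentiation gives $\Gamma_t=-\langle FL_1\rangle$ for $f_0$, and $\Gamma_t=\langle FL_2\rangle-\langle FL_3L_1\rangle$ for $f_\eta$.

Any function of $e_j$ is affine in $\chi_j$. If $u_j,u_j'$ are such functions, bounded by $C\beta\phi_j$, then by (11):

- The sum $\sum_ju_j$ has standard deviation at most $C\sigma$.
- The sum $\sum_{i,j}\omega_{ij}u_iu_j'$ has standard deviation at most $Cx\sigma$, as is seen by centering one factor at a time. Its mean is within $C\beta^2Q$ of $\sum_{i,j}\omega_{ij}\langle u_i\rangle\langle u_j'\rangle$.

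Also, $\langle b_i\chi_i(1+o_i)^s\rangle=O(\beta^2\phi_i^2)$ for $s=1,2$. So $L_1$ and $L_2$ have means $O((1+x)\sigma^2)$ and standard deviations $O((1+x)\sigma)$.

Next, $-\ln F$ is a sum of the first kind, and it is at least $cx-C$. Hence $F$ and $FL_3$ are bounded by $Ce^{-cx}$, and have standard deviations at most $C\sigma e^{-cx}$. Writing each term of $\Gamma_t$ as a product of means plus a covariance proves (15).

Now let $f=f_0$ and $x\le1$. We can write $\prod_{j\ne i}(1-\pi_j)=\bar F_ie^{-Y_i}$, where $\bar F_i\in[c,1]$ does not depend on $e$, and $Y_i=\sum_{j\ne i}a_j'\chi_j$ with $a_j\le a_j'\le C\beta\phi_j$. Since $|Y_i|\le C$, we have $e^{-Y_i}=1-Y_i+O(Y_i^2)$. By (11),

$$\Gamma_t\ge c(1-t)\beta^2Q^+-Cx\sigma^2.\tag{16}$$

*Conclusion for large $Z$.* Let $Z>Z_0$, where $Z_0=Z_0(\varepsilon)$ is large. If $Q\ge Z$, then $\sigma^2\le2\beta^2Q$, and claims 1 and 2 follow from (15) and (16). If $Q<Z$, then (13) and (14) give, in a later step,

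$$|\Gamma_t-\Gamma^{(1)}|\le C\beta^2B\min\{xe^{Cx}Z^{-1/2},\ e^{-cx}\}\le C\beta^2B\,x\,Z^{-2\alpha}e^{-c'x}.$$

For $x\le1$, the last inequality uses the first entry of the minimum. For $x>1$, it uses a geometric mean with a sufficiently small weight $4\alpha\le\frac12$ on the first entry. This fixes $\alpha$. Taking $CZ_0^{-\alpha}\le\varepsilon$ proves claims 1 and 2.

For claim 3, suppose first that $B<\theta^{-8}$. Every edge then has an end $j$ with $D_j\ge r+2$, for which $a_j\le Ct\phi_j$. By (14), $|\Gamma_t|\le C(1+tZ)Be^{-ctZ}$, whose integral is at most $CB/Z$.

If $B\ge\theta^{-8}$, write $F_{-i}=\prod_{j\ne i}(1-\pi_j)=F+\pi_iF_{-i}$. Since $\sum_i\pi_iF_{-i}=\Pr(|J|=1)\le Ce^{-ctZ}$, inequality (11) gives $|\Gamma_t|\le C\sqrt{Z+Q}\,e^{-ctZ}$.

In both cases the integral is at most $CZ^{-1/2}B$. This is at most $\varepsilon Z^{-1/4-\alpha}B$ when $Z_0$ is large.

*Conclusion for bounded $Z$.* If $Z\le Z_0$, then $x\le Z_0$. Use (12) for $2\le k\le k_0$ and (13) for $k>k_0$. In every step this gives

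$$|\Gamma_t-\Gamma^{(1)}|\le\beta^2x\,(C_{k_0,Z_0}Q+\varepsilon'B),$$

where $\varepsilon'\to0$ as $k_0\to\infty$ with $Z_0$ fixed. All three claims follow by choosing $k_0$ and then $C_\varepsilon$. ∎

*e) Summation over the Radii:* Let $\frac34\le\rho<\rho_1<1$ with $\rho_1-\rho\le\alpha$. Put $\tau\triangleq\theta^{-(1+\rho)}$ and $K\triangleq1/(1-\rho)$. Assume for now that

$$\sum_{r\in\mathbb Z}\theta^{-(1+\rho_1)r}\,\mathbb E(N_r-1)^+<\infty.\tag{17}$$

We show the radius as a subscript, and define

$$\mathcal Q_L\triangleq\sum_{r\le L}\tau^r\,\mathbb E[Z_r^{\rho-1}Q_r],\qquad\mathcal Q\triangleq\mathcal Q_\infty,\qquad\mathcal B\triangleq\sum_{r\in\mathbb Z}\tau^r\,\mathbb E[Z_r^{\rho-1-\alpha}B_r].$$

*Finiteness of $\mathcal Q_L$ and $\mathcal B$.* In this paragraph, implied constants may depend on the system and on $\rho,\rho_1$. The walk $\sum_{s\le T}\xi_j^s$ equals $u$ with $\theta^{-u}$ times the probability that it equals $-u$. Take $T=\lceil u/(1-2\delta)\rceil$. By the central limit theorem, each particle lowers its depth by at least $u$ with probability $\gamma_u\ge\theta^{-u-O(\sqrt u)}$. By (4) and (17),

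$$\Pr(N_r\ge2/\gamma_u)\le\mathbb E(N_{r-u}-1)^+=O(\theta^{(1+\rho_1)(r-u)}),\qquad u\ge0.$$

It follows that $\mathbb E[((N_r-1)^+)^{1+\rho}]=O(\theta^{(1+\rho_1)r})$.

Let $Z_r^-=(1-\theta^{-4})\sum_{l\ge0}\theta^{-4l}(N_{r+2l}-1)^+$. This is $\sum_j\phi_j$ without its largest term. By convexity and $\rho_1<1$,

$$\mathbb E\bigl[Z_r^-+(Z_r^-)^{1+\rho}\bigr]=O(\theta^{(1+\rho_1)r}).$$

Since $Q_r\le B_r\le2Z_rZ_r^-$ and $Z_r\le2+Z_r^-$, both series converge at $r\to-\infty$. For $r\ge0$, Jensen's inequality gives

$$\mathbb E[Z_r^{\rho-1-\alpha}B_r]\le\mathbb EZ_r^{1+\rho-\alpha}=O\bigl(\theta^{r(1+\rho_1)(1+\rho-\alpha)/(1+\rho)}\bigr).$$

As $(1+\rho_1)(1+\rho-\alpha)<(1+\rho)^2$, we conclude that $\mathcal B<\infty$, and that $\mathcal Q_L<\infty$ for finite $L$.

*The chains for $f_0$.* Give the chain (9) the weight $\tau^{r_0}$. The later step at radius $r$ with $\beta=\beta_l$ then has weight $\tau^r(\kappa/\beta_l)^{1+\rho}$. With $x_l=\beta_lZ$, geometric summation gives

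$$\sum_l\beta_l^{1-\rho}x_le^{-cx_l}\le CZ^{\rho-1},\qquad\sum_l\beta_l^{1-\rho}e^{-cx_l}\le CKZ^{\rho-1},\qquad\sum_{l:\,x_l\le1}\beta_l^{1-\rho}\ge cKZ^{\rho-1}.\tag{18}$$

Replacing $Q_r$ by $Q_r^+$ reduces $\mathcal Q_L$ by at most a constant factor. Indeed, a pair whose larger depth is $d$ is counted in $Q_r^+$ for all $r\le d$. Its contribution from $r>d$ is at most $C$ times that from $r=d$, since $Z_r$ increases with $r$ and $\sum_{r>d}\tau^r\le C\tau^d$.

Sum (8) over all steps at radii $r\le L$. The sum converges absolutely. By Lemma III.3 and (18), it is at least $(cK-C_\varepsilon)\mathcal Q_L-C\varepsilon\mathcal B$, after enlarging $C_\varepsilon$.

Each chain telescopes. By (10), its last value falls short of $e^{-\bar m\theta^{r_0}}$ by at most $\min(1,\bar m^2\theta^{2r_0})$, and the shortfall tends to zero as $L\to\infty$. This bound is summable against $\tau^{r_0}$. Dominated convergence therefore gives, when $cK\ge2C_\varepsilon$,

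$$\Xi(\rho)\triangleq\sum_r\tau^r\bigl(v_r-e^{-\bar m\theta^r}\bigr)\ge\tfrac12cK\mathcal Q-C\varepsilon\mathcal B.\tag{19}$$

The series converges absolutely by (17), because $v_r-e^{-\bar m\theta^r}=\mathbb E(N_r-1)^+-G(\bar m\theta^r)$. In particular, $\mathcal Q<\infty$.

*The chains for $f_\eta$.* These serve to bound $\mathcal B$ by $\mathcal Q$. Along a fixed chain, with $r=r_0+2l$,

$$\Phi_{f_\eta}(\beta_l\varphi_r)\le\frac C\eta\,\mathbb E[\beta_l^2Q_re^{-c\beta_lZ_r}]\le\frac C\eta\,\tau^{r-r_0}\,\mathbb E[Z_r^{\rho-1}Q_r].$$

This tends to zero as $l\to\infty$, since $\mathcal Q<\infty$. So each value $\Phi_{f_\eta}(\beta_l\varphi_{r_0+2l})$ is at most the sum of the absolute changes over the later steps of its chain. Multiply by $\tau^{r_0}\beta_l^\alpha$, and sum over $l$ and $r_0$. Claim 1 of Lemma III.3 and (18) give

$$\sum_r\tau^r\sum_l\beta_l^{\alpha-1-\rho}\,\Phi_{f_\eta}(\beta_l\varphi_r)\le(CK+C_\varepsilon)\mathcal Q+C\varepsilon\mathcal B.\tag{20}$$

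For a given configuration, keep on the left only the first $l$ with $\beta_lZ_r\le\frac12$. Then $\beta_lZ_r\ge c$, and $\Psi\ge\frac14\beta_l^2\sum_{i,j}\omega_{ij}\phi_i\phi_j$. Letting $\eta\downarrow0$ shows that the right side of (20) is at least $c\mathcal B$.

Since $\mathcal B<\infty$, it follows that $\mathcal B\le C'K\mathcal Q$ whenever $\varepsilon$ is small and $K\ge C_\varepsilon$. Here $C'$ depends only on $\mathcal I$. Substitution in (19) gives

$$\Xi(\rho)\ge\bigl(\tfrac12c-CC'\varepsilon\bigr)K\mathcal Q.$$

We first fix $\varepsilon$ so that the bracket is positive. We then choose $\rho_0\in[\frac34,1)$ so that the requirements on $K$ hold for all $\rho>\rho_0$. Both choices depend only on $\mathcal I$.

Let $\rho_1\in(\rho_0,1)$. If (17) holds, letting $\rho\uparrow\rho_1$ gives $\Xi(\rho_1)\ge0$ by dominated convergence. If (17) fails, then $\Xi(\rho_1)=+\infty$, because $\sum_r\theta^{-(1+\rho_1)r}G(\bar m\theta^r)$ is finite. Since $\bar m\le m$, we have proved the following theorem.

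**Theorem III.1 (A Poisson Bound for Partial Coverings).** For every compact interval $\mathcal I\subset(0,\frac12)$ there is $\rho_0\in[\frac34,1)$ such that every ball system with $\delta\in\mathcal I$ satisfies

$$\sum_{r\in\mathbb Z}\theta^{-(1+\rho)r}\bigl(v_r-e^{-m\theta^r}\bigr)\ge0,\qquad\rho_0<\rho<1.\tag{21}$$

The negative terms of the series are summable, and its value may be $+\infty$.

**Remark III.1.** If the limiting configuration has no edges, then $\Gamma_t=0$ in every step, by (12). Equations (8) and (10) then give $v_r\ge e^{-m\theta^r}$ for each $r$ separately. In this case (21) holds for all $0<\rho<1$.

**Remark III.2.** The restriction on $\rho$ arises in (19). Pair correlations increase the uncovered fraction, while higher correlations may have either effect. Lemma III.2 makes the two comparable, and the factor $K=1/(1-\rho)$ makes the pairs prevail.

## IV. APPLICATIONS TO CHANNEL CODING

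We first put Theorem III.1 in a uniform form. Let $G_\varepsilon\triangleq(G-\varepsilon)^+$. This function is convex and 1-Lipschitz, and it vanishes on $[0,\varepsilon]$.

**Lemma IV.1.** Fix $\delta\in\mathcal I$, $\rho\in(\rho_0,1)$ and $\varepsilon\in(0,1)$, and let $\tau=\theta^{-(1+\rho)}$. For all large $n$, every finite family with $|r_i-\delta n|\le n^{2/3}$ satisfies

$$\sum_{r\in\mathbb Z}\tau^r\,\mathbb E(N_r-1)^+\ge\sum_{|r|\le n^{2/3}}\tau^r\,G_\varepsilon(\mathbb EN_r).$$

*Proof:* Suppose that this fails along a sequence. Then some $|r|\le n^{2/3}$ has $G_\varepsilon(\mathbb EN_r)>\mathbb E(N_r-1)^+$, which forces $\varepsilon<\mathbb EN_r<\ln(1/\varepsilon)$. Shift the radii so that this $r$ becomes zero, and pass to a subsequence which is a ball system.

For a large fixed $L$ and all large $n$, monotonicity of $\mathbb EN_r$ shows that $\mathbb E(N_r-1)^+\ge G_\varepsilon(\mathbb EN_r)$ whenever $|r|>L$. After the shift, the difference between the two sides therefore has lower limit at least

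$$\sum_{|r|\le L}\tau^r\Bigl(v_r-e^{-m\theta^r}+\min\{G(m\theta^r),\varepsilon\}\Bigr).$$

By (21), this is positive for large $L$, a contradiction. ∎

**Theorem IV.1 (Exact Asymptotics of the Minimal Error Probability).** For every finite-output MBIOS channel which is not an erasure channel, there is $R_1>R_{\mathrm c}$ such that

$$P_{\mathrm e}^*=(1+o(1))P_{\mathrm{RC}}=(1+o(1))P_{\mathrm{Po}},\qquad R_{\mathrm c}<R<R_1.$$

*Proof:* Let $\ell=\ln\frac{1-p^*}{p^*}$, $\lambda=\frac1{1+\rho}$, $\theta=e^{\lambda\ell}$ and $\delta=\frac1{1+\theta}$. Then $\tau=\theta^{-(1+\rho)}=e^{-\ell}$. As $\rho$ ranges over $[\frac34,1]$, $\delta$ ranges over a compact interval $\mathcal I\subset(0,\frac12)$. Take $\rho_0$ from Theorem III.1, set $R_1=E_0'(\rho_0)$, and fix $\rho\in(\rho_0,1)$.

*A probabilistic form of $P_{\mathrm{Po}}$.* Let $\mathbf w$ be the channel's error pattern, and let $\zeta$ be an independent exponential variable of mean one. Put $\Theta=\|\mathbf w\|+\zeta$ and $\Lambda=m(\Theta)$. Given $\mathbf p$, the density of $\Theta$ is $(2^nW_0/M)e^{-d}m(d)$. Given also $\Theta=d$, the pattern $\mathbf w$ is uniform on $\{\|\mathbf w\|\le d\}$. In particular,

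$$P_{\mathrm{Po}}=\mathbb E[G(\Lambda)/\Lambda].$$

*The tail of $\Lambda$.* Define

$$\iota\triangleq-\lambda\|\mathbf w\|-\sum_k\ln\frac{1+e^{-\lambda\ell_k}}2 .$$

This is a sum of bounded, non-degenerate i.i.d. terms, and direct calculation gives $\mathbb Ee^{-\rho\iota}=e^{-nE_0(\rho)}$. Let $\tilde P$ have density $e^{-\rho\iota+nE_0(\rho)}$. Under $\tilde P$, given $\mathbf p$, the errors are independent with odds $e^{-\lambda\ell_k}$. Hence

$$m(d)=M\prod_k\frac{1+e^{-\lambda\ell_k}}2\ \tilde{\mathbb E}\bigl[e^{\lambda\|\mathbf w\|};\ \|\mathbf w\|\le d\ \big|\ \mathbf p\bigr].\tag{22}$$

Thus $\Lambda\le Me^{\lambda\zeta-\iota}$. Since $2\rho\lambda<1$, the Cauchy–Schwarz inequality gives, for any event $\mathcal A$ and any $s>0$,

$$\Pr(\mathcal A,\ \Lambda\ge s)=O\bigl(s^{-\rho}M^\rho e^{-nE_0(\rho)}\tilde P(\mathcal A)^{1/2}\bigr).\tag{23}$$

Let $\mathcal T=\{k:p_k=p^*\}$ and $n'=|\mathcal T|$. For a small $c>0$, the probability $\tilde P(n'<cn)$ is exponentially small.

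Consider a sum $\Sigma$ of independent variables, at least $cn$ of which share a fixed non-degenerate bounded law. By the Berry–Esseen theorem, it falls in any unit interval with probability $O(n^{-1/2})$. So $\mathbb E[e^{a\Sigma};\Sigma\le u]=O(n^{-1/2}e^{au})$ for fixed $a>0$ (compare [11, Lemma 47]).

Applied to (22), this gives $\Lambda=O(n^{-1/2}Me^{\lambda\zeta-\iota})$ when $n'\ge cn$. Applied to $\iota$ under $\tilde P$, it gives $\Pr(\iota\le u)=O(n^{-1/2}e^{\rho u-nE_0(\rho)})$. Combine these two bounds, average over $\zeta$, and use (23) for the event $n'<cn$. Uniformly in $s>0$,

$$\Pr(\Lambda\ge s)=O(s^{-\rho}\Pi_n).\tag{24}$$

*Reduction to Hamming balls.* Take any code, and fix $\mathbf p$ with $n'\ge cn$. Let $d_*=\tilde{\mathbb E}[\|\mathbf w\|\mid\mathbf p]$. Write each $d$ as $d_0+r\ell$, with $d_0\in[d_*,d_*+\ell)$ and $r\in\mathbb Z$.

Condition on $\mathbf Y$ outside $\mathcal T$, and let $d_i^{\mathrm{out}}$ be the contribution of these positions to $\|\mathbf x_i\oplus\mathbf Y\|$. Codeword $i$ is counted in $N(d)$ exactly when its Hamming distance from $\mathbf Y$ on $\mathcal T$ is at most $r_i+r$, where

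$$r_i=\lfloor(d_0-d_i^{\mathrm{out}})/\ell\rfloor.$$

Retain only the codewords with $|r_i-\delta n'|\le n'^{2/3}$. This can only decrease (1). Let $m'(d)$ be the mean, given $\mathbf p$, of the number of retained codewords counted in $N(d)$.

For each $d_0$, apply Lemma IV.1 in dimension $n'$. Then average over $\mathbf Y$ outside $\mathcal T$, using the convexity of $G_\varepsilon$. We find that (1) does not increase if $(N(d)-1)^+$ is replaced by $G_\varepsilon(m'(d))$ when $n'\ge cn$ and $|r|\le n'^{2/3}$, and by zero otherwise.

The ratio $m'(d)/m(d)$ is the conditional probability, given $\mathbf p$ and $\Theta=d$, that the pattern $\mathbf w$ passes the retention test. Let $\mathcal A$ be the event that $n'<cn$, or that at $d=\Theta$ either $|r|>n'^{2/3}$ or $\mathbf w$ fails the test. The properties of $G_\varepsilon$ give

$$P_{\mathrm e}\ge\mathbb E[G_\varepsilon(\Lambda)/\Lambda]-\Pr(\mathcal A,\ \Lambda\ge\varepsilon).\tag{25}$$

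The radius assigned to $\mathbf w$ is $\sum_{k\in\mathcal T}w_k-r+\lfloor\zeta/\ell\rfloor$. Under $\tilde P$, given $\mathbf p$, the sum $\sum_{k\in\mathcal T}w_k$ has mean $\delta n'$, and $\|\mathbf w\|$ has mean $d_*$. Hoeffding's inequality therefore gives $\tilde P(\mathcal A)\le e^{-\Omega(n^{1/3})}$. By (23), the last term of (25) is $o(\Pi_n)$.

Finally, $(G(\Lambda)-G_\varepsilon(\Lambda))/\Lambda\le\min(\Lambda,\varepsilon/\Lambda)\le\min(\Lambda,\sqrt\varepsilon)$. By (24), the mean of this quantity is $O(\varepsilon^{(1-\rho)/2}\Pi_n)$. Uniformly over codes,

$$P_{\mathrm e}\ge P_{\mathrm{Po}}-\bigl(O(\varepsilon^{(1-\rho)/2})+o(1)\bigr)\Pi_n.$$

Theorem II.1 and (2) give $\Pi_n=O(P_{\mathrm{Po}})$. Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof. ∎

We now specialize to the BSC with crossover probability $p\in(0,\frac12)$. Here $\theta=(\frac{1-p}{p})^{1/(1+\rho)}$, and $\delta=1/(1+\theta)$ is the Gilbert–Varshamov relative distance at rate $R$. Let $\mu_n$ be the least of the numbers $M2^{-n}\sum_{w\le d}\binom nw$, $0\le d\le n$, which is at least one. Then $1\le\mu_n\le\theta+o(1)$.

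**Corollary IV.1 (Exact Gap to the Sphere-Packing Bound).** For the BSC and $R_{\mathrm c}<R<R_1$,

$$\frac{P_{\mathrm e}^*}{P_{\mathrm{SP}}}=\frac{\sum_{r\in\mathbb Z}\theta^{-(1+\rho)r}\bigl(\mu_n\theta^r-1+e^{-\mu_n\theta^r}\bigr)}{\sum_{r\in\mathbb Z}\theta^{-(1+\rho)r}\bigl(\mu_n\theta^r-1\bigr)^+}+o(1).$$

*Proof:* Up to a common factor, $P_{\mathrm{Po}}$ and $P_{\mathrm{SP}}$ are sums over the radii with weights $\theta^{-(1+\rho)r}$. Near the radius which defines $\mu_n$, the ratio of consecutive ball volumes tends to $\theta$. By log-concavity of these volumes, the ratio is at least $\theta-o(1)$ at smaller radii and at most $\theta+o(1)$ at larger ones. Dominated convergence and Theorem IV.1 give the result. ∎

This ratio stays bounded away from one as $n\to\infty$. The displayed expression grows like $1/(1-\rho)$ as $R$ approaches the critical rate.

For a binary code, let $A_w$ be $1/M$ times the number of ordered pairs $i\ne j$ at distance $w$. The next result holds up to capacity.

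**Theorem IV.2 (Codes without an Excess of Close Pairs).** Consider the BSC and any $R\in(R_{\mathrm c},C)$. Suppose that a sequence of codes of rate $R$ satisfies

$$A_w\le e^{o(n)}\,M2^{-n}\binom nw\qquad\text{uniformly for }0\le w\le2\delta(1-\delta)n.\tag{26}$$

Then $P_{\mathrm e}\ge(1-o(1))P_{\mathrm{RC}}$.

*Proof:* Consider a ball system formed by these codes with equal radii. Two particles are at distance $(2\delta(1-\delta)-2q_{ij}+o(1))n$ from each other. Fix $r$ and $\eta>0$, and count the pairs of depth at most $r$ whose distance is at most $(2\delta(1-\delta)-\eta)n$.

By (26), the mean of this count is at most $e^{o(n)}(\mathbb EN_r)^2$ times the probability that two independent uniform points of a ball of radius $(\delta+o(1))n$ are this close. That probability is exponentially small. So the limiting configuration has no edges, and (21) holds for all $\rho\in(0,1)$ by Remark III.1.

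For the BSC, $\mathcal T$ consists of all the positions, so these are the only ball systems which arise in the proofs of Lemma IV.1 and Theorem IV.1. Those proofs use the restriction $\rho>\rho_0$ only through (21), and they now apply unchanged. ∎

## V. SUMMARY

On an interval of rates above the critical rate, this paper determines the minimal error probability of the BSC up to a factor $1+o(1)$. It does the same for every other finite-output MBIOS channel which is not an erasure channel. Fully random codes attain the minimum. For the BSC, Corollary IV.1 gives the exact factor by which the sphere-packing bound falls short.

The interval supplied by the proof may be short, and the problem for unrestricted codes at rates between $R_1$ and capacity remains open. For the BSC, Theorem IV.2 limits what could happen there: a code which gains a constant factor over random coding must have exponentially more close pairs than a random code.
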